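# Linear maps that send sign regular matrices into sign regular matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choudhury and Yadav classified the linear operators that map the sign regular matrices onto themselves. We remove the assumptions of surjectivity, invertibility and equal sizes, and classify all into preservers whose images contain 2×2 minors of both signs. This hypothesis is sharp, and without it recognizing a preserver is coNP-hard. We also classify the into preservers of two fixed sign patterns. For one fixed pattern, we determine when all preservers near the identity are standard, and we find all one-parameter semigroups of preservers.

## 1. Introduction

### Notation

Let $M_{m,n}$ be the space of real $m\times n$ matrices. Throughout, $m,n,p,q\ge2$ and $d=\min(m,n)$. The $E_{ij}$ are the matrix units and $J$ is the all-ones matrix. Inequalities between matrices are entrywise. A matrix is *one-signed* if it is $\ge0$ or $\le0$.

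Let $C_r(A)$ be the matrix of $r\times r$ minors of $A$, taken to be zero if there are none. Write $A\in SR_k$ if $C_r(A)$ is one-signed for all $r\le k$. For a *sign pattern* $\varepsilon\in\{\pm1\}^d$ put
$$K_\varepsilon=\{A:\varepsilon_rC_r(A)\ge0\text{ for }r\le d\},\qquad K^\circ_\varepsilon=\{A:\varepsilon_rC_r(A)>0\text{ for }r\le d\}.$$
Their unions over $\varepsilon$ are the classes $SR$ (sign regular) and $SSR$ (strictly sign regular). For $\varepsilon=(1,\dots,1)$ they are $TN$ (totally nonnegative) and $TP$ (totally positive). The pattern of $A\in SSR$ is $\varepsilon(A)$.

A linear map $L$ *preserves* $S$ if $L(S)\subseteq S$. It is *standard* if $L(A)=PAQ$ or $L(A)=PA^TQ$ for fixed matrices $P,Q$.

### Previous results

Berman, Hershkowitz and Johnson [1] found the onto preservers of square $TN$ and $TP$ matrices. Choudhury and Yadav [3] proved that, for $\max(m,n)\ge3$, the conditions $L(SR)=SR$ and $L(SR_2)=SR_2$ each hold exactly when $L$ is composed of positive diagonal scalings, negation, reversal of rows or columns, and transposition (if $m=n$). They also treated the $2\times2$ case and the condition $L(K_\varepsilon)=K_\varepsilon$, where the answer does not depend on $\varepsilon$.

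Their proofs use that $L^{-1}$ is also a preserver, which forces $L$ to permute and rescale entries. Their 2026 survey [4] presents these onto theorems and notes that into problems are generally much harder.

For into preservers, the results I know assume a prescribed form. Crans, Fallat and Johnson [5] studied Hadamard multipliers of $TN$. Loewner [8] showed that $e^{tX}$ is $TN$ for all $t\ge0$ exactly when $X$ is a *Jacobi matrix*, meaning tridiagonal with nonnegative off-diagonal entries. For the different class of semipositive matrices, the into problem was recently solved by Tian and Xu [11].

### New results

Call $L:M_{m,n}\to M_{p,q}$ *collapsing* if there is one sign $c$ with $cC_2(L(A))\ge0$ for all $A\in SR$. An onto preserver of $SR$ is never collapsing.

Call a matrix-valued linear map $\Lambda$ on $M_{m,n}$ *admissible* if all $\Lambda(E_{ij})\ge0$, or all $\Lambda(E_{ij})\le0$, or its range is spanned by a single one-signed matrix.

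**Theorem 1.** Let $L:M_{m,n}\to M_{p,q}$ be linear and not collapsing, and let $2\le k\le\min(p,q)$. The following are equivalent.

1. $L(SR)\subseteq SR_k$.
2. $L(SR_k)\subseteq SR_k$.
3. At least one of (a)–(c) holds.

**(a)** $L$ is standard, and $C_r(P)$ and $C_r(Q)$ are one-signed for all $r\le\min(k,\operatorname{rank}P,\operatorname{rank}Q)$. If $r=\operatorname{rank}P=\operatorname{rank}Q$, it is only required that each column of $C_r(P)$ and each row of $C_r(Q)$ be one-signed.

**(b)** $L(A)=P\,M(A)\,Q$ with $M:M_{m,n}\to M_{2,2}$ linear. The vectors $C_2(P)$ and $C_2(Q)$ are one-signed, and $L$ is admissible.

**(c)** Possibly after transposing the output, $L(A)=h(A)B+u\,w(A)^T$. Here $B$ and $u$ are fixed, $h\ne0$ is a linear functional, and $w$ is linear and vector-valued. The maps $\Lambda_r(A)=C_r(L(A))/h(A)^{r-1}$ are admissible for $r\le k$.

The maps $\Lambda_r$ are linear because $u\,w(A)^T$ has rank at most one. In (b) and (c), $\operatorname{rank}L\le\max(4,p+1,q+1)$.

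**Corollary 2.** Let $\max(m,n)\ge3$. The invertible non-collapsing preservers of $SR$ (or of $SSR$) on $M_{m,n}$ are exactly the maps $PAQ$ and, if $m=n$, $PA^TQ$, with $P,Q\in SR_d$ nonsingular.

The main theorem of [3] is deduced from Theorem 1 in Section 3. Next, two sign patterns already force the standard form.

**Theorem 3.** Let $K_{\varepsilon'}\ne\pm K_\varepsilon$. Let $L$ be a linear operator on $M_{m,n}$ whose range contains a matrix of rank $d$. Then $L$ preserves both $K_\varepsilon$ and $K_{\varepsilon'}$ if and only if it is standard and there are signs $c_r$ with $c_rC_r(P)\ge0$ and $c_rC_r(Q)\ge0$ for $r\le d$. Such a map preserves every sign pattern.

For a single pattern the answer depends on the pattern, unlike in the onto problem. Put $\eta_r=\varepsilon_{r-1}\varepsilon_r$, with $\varepsilon_0=1$. Call $\varepsilon$ *exceptional* if $(\eta_2,\dots,\eta_d)$ is constant or alternating.

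Negating a matrix negates every $\eta_r$. Reversing its columns multiplies $\eta_r$ by $(-1)^{r-1}$. Using these symmetries we may *normalize* $\varepsilon_1=1$ and, if $d\ge3$, $\varepsilon_3=1$. The normalized exceptional patterns are $(1,1,1,\dots)$ and $(1,-1,1,-1,\dots)$. They describe $TN$ and the negatives of totally nonpositive matrices. For $d\ge3$, exactly eight of the $2^d$ patterns are exceptional.

**Theorem 4.**

(i) All preservers of $K_\varepsilon$ in some neighbourhood of the identity are standard if and only if $\varepsilon$ is not exceptional. In that case, those near the identity have the form $PAQ$, where all minors of $P$ and $Q$ of order at most $d$ are nonnegative.

(ii) Let $d\ge3$, let $\varepsilon$ be normalized, and let $G$ be a linear operator on $M_{m,n}$. Then $e^{tG}$ preserves $K_\varepsilon$ for all $t\ge0$ if and only if
$$G(A)=XA+AY+\varepsilon_2\big(f(A)E_{11}+g(A)E_{mn}\big),\tag{1}$$
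where:

- $X$ and $Y$ are Jacobi matrices;
- $f$ and $g$ are linear functionals with nonnegative coefficients, and $f=g=0$ unless $\varepsilon$ is exceptional;
- $G(E_{kl})_{ij}\ge0$ for $(i,j)\ne(k,l)$, which is automatic unless $\varepsilon=(1,-1,1,-1,\dots)$.

We do not list the collapsing preservers. The last theorem gives a law that all preservers of $SSR$ obey, shows that the hypothesis of Theorem 1 is sharp, and rules out a general polynomial-time criterion unless P = NP.

**Theorem 5.**

(i) Let $L:M_{m,n}\to M_{p,q}$ be linear with $L(SSR)\subseteq SSR$, and let $r\le\min(p,q)$. There are a sign $c$ and a partition $r=\lambda_1+\dots+\lambda_\ell$, with parts at most $d$, such that
$$\varepsilon_r(L(A))=c\,\varepsilon_{\lambda_1}(A)\cdots\varepsilon_{\lambda_\ell}(A)\qquad(A\in SSR).$$
If $\ell=1$ for some $r\ge2$, then $L$ is standard.

(ii) There is an invertible non-standard preserver $L$ of $SSR$ on $M_{m,n}$ such that $L(SSR)$ meets every $K_\varepsilon^\circ$ with $\varepsilon_2=1$.

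(iii) For each of $SR$, $SSR$, $K_\varepsilon$ and $K^\circ_\varepsilon$, the set of preservers has nonempty interior among the operators on $M_{m,n}$.

(iv) For each of $SR$, $SSR$, $TN$ and $TP$, it is coNP-hard to decide whether a given invertible rational operator on $M_{n,n}$ is a preserver, with $n$ part of the input.

## 2. Tools

We use the following classical facts [6].

- The matrices $(\tau^{(i-j)^2})$, $0<\tau<1$, and $(i^{j-1})$ are $TP$.
- $K_\varepsilon$ is the closure of $K_\varepsilon^\circ$. The same holds when only minors of order at most $k$ are constrained.
- $C_r(AB)=C_r(A)C_r(B)$ (Cauchy–Binet).

In particular, a preserver of a strict class preserves its closure. We say that a number $x$ has *weak sign* $c$ if $cx\ge0$.

Let $U,V$ be square $TP$ matrices. Put $D_s=\operatorname{diag}(1,s,s^2,\dots)$ and $\Phi_s(B)=UD_sBD_sV$. Let $\Delta_r(B)$ be the leading principal minor of order $r$. Cauchy–Binet gives, uniformly for bounded $B$,
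$$C_r(\Phi_s(B))=s^{r(r-1)}\big(\Delta_r(B)W_r+O(s)\big)\qquad(s\downarrow0).\tag{2}$$
Here $W_r>0$ is the first column of $C_r(U)$ times the first row of $C_r(V)$. Thus every $K^\circ_\varepsilon$ is nonempty.

Place an $r\times r$ $SSR$ matrix of pattern $(\varepsilon_1,\dots,\varepsilon_r)$ in any chosen rows and columns, with zeros elsewhere. This *test matrix* lies in $K_\varepsilon$ and has exactly one nonzero minor of order $r$. Cauchy–Binet then gives:

**(T)** If $c\,\varepsilon_rC_r(PAQ)\ge0$ for all $A\in K_\varepsilon$, then every entry of $C_r(P)$ times every entry of $C_r(Q)$ has weak sign $c$.

**Lemma 6.** Each $K_\varepsilon^\circ$ is connected.

*Proof.* The set $\{B:\varepsilon_r\Delta_r(B)>0\text{ for }r\le d\}$ is path connected, by the LDU factorization of the leading $d\times d$ block. Join $A_0,A_1\in K_\varepsilon^\circ$ by a path in this set. Take $U,V$ of the form $(2^{-(i-j)^2})$. By (2), $\Phi_s$ maps the path into $K^\circ_\varepsilon$ for small $s$.

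The matrices $UD_s$ and $D_sV$ are joined to the identity through nonsingular $TN$ matrices, by letting $\tau\to0$ and $s\to1$. Multiplication by such matrices preserves $K^\circ_\varepsilon$. Hence $A_i$ is joined to $\Phi_s(A_i)$ inside $K^\circ_\varepsilon$. ∎

**Lemma 7.** Let $F$ be a matrix-valued polynomial map whose real zero set has codimension at least 2. If $F$ is one-signed at each point of a connected open set $\Omega$, then $cF\ge0$ on $\overline\Omega$ for one sign $c$.

*Proof.* Removing an algebraic set of codimension at least 2 leaves a connected dense subset of $\Omega$. On that subset the sum of the entries of $F$ never vanishes, so it has constant sign. ∎

**Lemma 8.** Let $2\le r\le d$, and let $\varepsilon,\varepsilon'$ agree in their first $r-1$ places. Suppose $L:M_{m,n}\to M_{p,q}$ is linear, $C_r\circ L$ is not identically zero, $C_r\circ L\ge0$ on $K_\varepsilon$, and $C_r\circ L\le0$ on $K_{\varepsilon'}$. Then $L$ is standard.

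Steps 2 and 3 below belong to the theory of determinant preservers and rank-nonincreasing maps, going back to Frobenius; see [2, 7, 9]. We include proofs for completeness. A similar reduction to a determinant identity appears in [11].

*Proof. Step 1.* Let $U\in M_{m,r-1}$ be $SSR$ of pattern $(\varepsilon_1,\dots,\varepsilon_{r-1})$, and let $V\in M_{r-1,n}$ be $TP$. Then $UV\in K_\varepsilon\cap K_{\varepsilon'}$, so $C_r(L(UV))=0$. These pairs $(U,V)$ form a nonempty open set, so the identity holds for all pairs. Thus $L$ maps matrices of rank less than $r$ to matrices of rank less than $r$.

*Step 2.* For $S\in M_{r,p}$, $T\in M_{q,r}$, $U\in M_{m,r}$ and $V\in M_{r,n}$, define $\Psi(X)=S\,L(UXV)\,T$ on $M_{r,r}$. The form $\det\Psi(X)$ has degree $r$ and vanishes on all singular matrices. Since the determinant is irreducible,
$$\det\Psi(X)=\gamma\det X,\qquad\gamma=\det(S\,L(UV)\,T).$$

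The polynomial $\gamma$ in $(S,T,U,V)$ is nonzero. Indeed, some minor of order $r$ of $L(A)$ is a nonzero form of degree $r$. Any one of its monomials involves at most $r$ entries of $A$. The minor is therefore nonzero at some matrix with at most $r$ nonzero entries, and such a matrix has the form $UV$.

Suppose $\gamma\ne0$. The formula $\operatorname{rank}Z=\max_X\deg_t\det(X+tZ)$ shows that $\Psi(Z)=0$ forces $Z=0$. So $\Psi$ is bijective, and the same formula shows that it preserves rank. Hence $C_2(\Psi(E_{11}))=0$. By continuity this holds for all $S,T,U,V$. Therefore $\operatorname{rank}L(xy^T)\le1$ for all vectors $x,y$.

*Step 3.* The matrix $L(xy^T)$ has rank one over the unique factorization domain $\mathbb R[x,y]$. By Gauss's lemma it equals $ab^T$ for polynomial vectors $a,b$. Its entries have bidegree $(1,1)$, so $a$ and $b$ are bihomogeneous with bidegrees adding to $(1,1)$. Neither is constant, because the range of $L$ contains a matrix of rank at least 2. So one is linear in $x$ and the other is linear in $y$. This gives $L(xy^T)=Pxy^TQ$ or $L(xy^T)=Pyx^TQ$. ∎

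## 3. Proofs of Theorem 1, Corollary 2 and Theorem 3

First note that **a linear map $\Lambda$ is one-signed on $SR$ if and only if it is admissible.** Suppose it is one-signed on $SR$. If $\operatorname{rank}\Lambda\ge2$, Lemmas 6 and 7 give $c\Lambda\ge0$ on $TN$, which contains every $E_{ij}$. If $\operatorname{rank}\Lambda\le1$, some $\Lambda(E_{ij})$ spans the range. Conversely, an admissible map is one-signed on all of $SR_1$.

### Proof of Theorem 1

Clearly 2 implies 1.

**3 implies 2.** In (a), use Cauchy–Binet. If $r=\operatorname{rank}P=\operatorname{rank}Q$, then $C_r(P)$ and $C_r(Q)$ have rank one. In that case $C_r(L(A))$ is a scalar multiple of a column of $C_r(P)$ times a row of $C_r(Q)$.

In (b), $L(A)$ is one-signed, minors of order at least 3 vanish, and
$$C_2(L(A))=\det M(A)\;C_2(P)C_2(Q).\tag{3}$$
In (c), use $C_r(L(A))=h(A)^{r-1}\Lambda_r(A)$.

**1 implies 3.** The entries of $F=C_2\circ L$ are quadratic forms, not all zero. We distinguish cases by the degree of their greatest common divisor.

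*Degree 0.* The zero set of $F$ has codimension at least 2. By Lemmas 6 and 7, each pattern has a sign $c_\varepsilon$ with $c_\varepsilon F\ge0$ on $K_\varepsilon$. Since $F(-A)=F(A)$ and $L$ is not collapsing, two patterns with first entry $1$ have opposite signs $c_\varepsilon$. Lemma 8 with $r=2$ shows that $L$ is standard.

After transposing the input if necessary, write $L(A)=PAQ$. Put $a=\operatorname{rank}P$ and $b=\operatorname{rank}Q$, and let $r\le\min(k,a,b)$. The zero set of $C_r(PAQ)$ is the preimage of the matrices of rank less than $r$ under a linear surjection onto $M_{a,b}$. Its codimension is $(a-r+1)(b-r+1)$.

Unless $r=a=b$, Lemma 7 applies on $TP$. Then (T) shows that the nonzero matrices $C_r(P)$ and $C_r(Q)$ are one-signed. If $r=a=b$, the test matrices show that each column of $C_r(P)$ times each row of $C_r(Q)$ is one-signed. This gives (a).

*Degree 1.* Let $h$ be the common factor. Then $L(\ker h)$ is a linear space of matrices of rank at most one. Such a space has all its columns in one line or all its rows in one line. Choose $A_0$ with $h(A_0)=1$. The identity
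$$L(A)=h(A)L(A_0)+L\big(A-h(A)A_0\big)$$
gives the form in (c). Each $\Lambda_r$ is one-signed on $SR\setminus\ker h$, which is dense in $SR$. So each $\Lambda_r$ is admissible.

*Degree 2.* Now $F(A)=h(A)W$ for a quadratic form $h$ and a constant matrix $W\ne0$. The matrix $W$ is one-signed, since $h$ is nonzero somewhere on $SR$. As $L$ is not collapsing, $h$ takes both signs, and hence all real values.

Suppose some $L(A)$ has a nonsingular $3\times3$ submatrix $B$. Choose $A'$ with $h(A')=-h(A)$, and let $B'$ be the corresponding submatrix of $L(A')$. Then $C_2(B')=-C_2(B)$. Taking determinants gives $(\det B')^2=-(\det B)^2<0$, which is impossible.

So $L(A)$ has rank 2 whenever $h(A)\ne0$. For such $A$, $C_2(L(A))$ is the outer product of Plücker vectors of the column and row spaces of $L(A)$. These two planes are therefore determined by $W$. By continuity, $L(A)=P\,M(A)\,Q$ for all $A$, with $P$ and $Q$ built from bases of the planes. The map $L$ is admissible, and (3) shows that $C_2(P)$ and $C_2(Q)$ are one-signed. This gives (b). ∎

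### Proof of Corollary 2

Since $mn>\max(4,m+1,n+1)$, only (a) can occur. A standard map has rank $\operatorname{rank}P\cdot\operatorname{rank}Q$. So $P$ and $Q$ are nonsingular, and the transposed form requires $m=n$. The exception in (a) then concerns only $1\times1$ compounds, so $P,Q\in SR_d$. Conversely, Cauchy–Binet shows that these maps preserve $SR$ and $SSR$ and are not collapsing. ∎

**Deduction of the main theorem of [3].** Let $\max(m,n)\ge3$, and suppose $L(SR)=SR$ or $L(SR_2)=SR_2$. Then $L$ is invertible. In the first case it is clearly not collapsing.

In the second case, consider the four sets on which the entries and the $2\times2$ minors have prescribed strict signs. They are convex in the coordinates $\log|a_{ij}|$, and their union is dense in $SR_2$. The zero set of $C_2\circ L$ has codimension $(m-1)(n-1)\ge2$. By Lemma 7, $C_2\circ L$ has constant weak sign on each set, and surjectivity forces both signs to occur. Each set contains an open subset of $SR$, so again $L$ is not collapsing.

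Apply Theorem 1 with $k=2$ to $L$ and $L^{-1}$. Then $P^{\pm1}$ and $Q^{\pm1}$ are one-signed, so $P$ and $Q$ are, up to sign, nonnegative monomial matrices. Their second compounds are one-signed, so each underlying permutation is the identity or the reversal. This is the list in [3].

### Proof of Theorem 3

Replacing $K_{\varepsilon'}$ by its negative if necessary, we may assume that the patterns first differ at some $r\ge2$. If $L$ preserves both cones, Lemma 8 shows that it is standard. The rank hypothesis gives $C_r(P)\ne0$ and $C_r(Q)\ne0$ for all $r\le d$. Now (T) with $c=1$ supplies the signs $c_r$. The converse and the last assertion follow from Cauchy–Binet. ∎

## 4. One sign pattern

For $H\in M_{m,n}$ define $\partial H\in M_{m-1,n-1}$ by
$$(\partial H)_{ij}=h_{ij}-h_{i+1,j}-h_{i,j+1}+h_{i+1,j+1}.$$
A *block* is a submatrix on consecutive rows and consecutive columns.

**Lemma 9.** Let $d\ge3$ and let $\varepsilon$ be normalized. Suppose the maps
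$$L_\nu(A)=P_\nu\big(A+\delta_\nu G_\nu(A)\big)Q_\nu$$
preserve $K_\varepsilon$, where $0<\delta_\nu\to0$, $P_\nu\to I$, $Q_\nu\to I$, and the linear operators $G_\nu$ converge to $G$. Then $G$ has the form (1) for some matrices $X,Y$ and some functionals $f,g$ with nonnegative coefficients. Moreover $f=g=0$ unless $\varepsilon$ is exceptional.

*Proof.* For positive vectors $u,v$ put
$$N=N(u,v)=\partial\big(\operatorname{diag}(u)^{-1}\,G(uv^T)\operatorname{diag}(v)^{-1}\big).$$

*Step 1. For $1\le k\le d-1$, the $(a,b)$ entry of each $k\times k$ block of $N$ has weak sign $(-1)^{a+b}\eta_{k+1}$.*

Conjugating all maps by $A\mapsto\operatorname{diag}(u)A\operatorname{diag}(v)$, we may assume $uv^T=J$. Let $B\in M_{m-1,n-1}$ be $SSR$ of pattern $(\varepsilon_2,\dots,\varepsilon_d)$. Let $T_m$ be the lower triangular matrix of ones, which is $TN$. Put
$$A_\delta=T_m\operatorname{diag}(1,\delta B)\,T_n^T=J+\delta H,\qquad\text{so that }\partial H=B.$$

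By Cauchy–Binet, each minor of order $k+1$ of $A_\delta$ is $\delta^k$ times a nonnegative combination of minors of order $k$ of $B$, plus $O(\delta^{k+1})$. The combination is nontrivial, because the minor of $T_m$ on rows $i_0<\dots<i_k$ and columns $1,i_1,\dots,i_k$ equals 1, and likewise for $T_n$. So $A_\delta\in K_\varepsilon$ for small $\delta>0$.

We have $L_\nu(A_{\delta_\nu})=P_\nu(J+\delta_\nu H_\nu)Q_\nu$ with $H_\nu\to H+G(J)$. Since $J$ has rank one, $\delta^{-k}C_{k+1}(J+\delta H')$ is a polynomial in $(\delta,H')$. Subtracting consecutive rows and columns shows that, at $\delta=0$, its entry indexed by a block is the determinant of the corresponding $k\times k$ block of $\partial H'$. The compounds of $P_\nu$ and $Q_\nu$ tend to the identity. Taking the limit of $\delta_\nu^{-k}C_{k+1}(L_\nu(A_{\delta_\nu}))$, we find that every $k\times k$ block of $B+N$ has determinant of weak sign $\varepsilon_{k+1}$. By density this holds for all $B\in K_{(\varepsilon_2,\dots,\varepsilon_d)}$.

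For $k=1$, take $B=0$. For $k\ge2$, fix a block and a position $(a,b)$ in it. Take $B=tB_0$, where $B_0$ is a test matrix of order $k-1$ on the other rows and columns of the block. Its nonzero minor of order $k-1$ has sign $\varepsilon_k$. The block determinant of $tB_0+N$ has degree at most $k-1$ in $t$. The coefficient of $t^{k-1}$ is that minor times $(-1)^{a+b}$ times the chosen entry of $N$. Letting $t\to\infty$ proves the claim.

*Step 2. The support of $N$.* The case $k=1$ gives $\eta_2N\ge0$. Normalization gives $\eta_3=\eta_2=\varepsilon_2$. So the case $k=2$ forces both off-diagonal entries of every $2\times2$ block to vanish. Hence only $N_{11}$ and $N_{m-1,n-1}$ can be nonzero.

Each of these is a diagonal entry of a $k\times k$ block for every $k\le d-1$. If either is nonzero for some $u,v$, then $\eta_2=\dots=\eta_d$ and $\varepsilon$ is exceptional.

*Step 3. The coefficients of $G$.* Call the two positions $(1,1)$ and $(m,n)$ *corners*. Write $G(A)_{ij}=\sum_{k,l}\gamma_{ij}^{kl}a_{kl}$, and put
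$$z_{ij}=\sum_{k,l}\gamma_{ij}^{kl}\frac{u_kv_l}{u_iv_j}.$$
On each $2\times2$ block without a corner, Step 2 gives the Laurent polynomial identity
$$z_{ij}-z_{i+1,j}-z_{i,j+1}+z_{i+1,j+1}=0.$$
Since $m,n\ge3$, any two non-corner positions adjacent in a row or column lie in such a block. Comparing coefficients gives the following at all non-corner positions $(i,j)$.

- For $k\ne i$ and $l\ne j$, the monomial $u_kv_l/(u_iv_j)$ occurs only in $z_{ij}$. So $\gamma_{ij}^{kl}=0$.
- For $k\ne i$, the monomial $u_k/u_i$ occurs only in row $i$. So $\gamma_{ij}^{kj}=x_{ik}$ is independent of $j$.
- Likewise, for $l\ne j$, $\gamma_{ij}^{il}=y_{lj}$ is independent of $i$.
- After its two corner entries are adjusted, the matrix $(\gamma_{ij}^{ij})$ is annihilated by $\partial$. So $\gamma_{ij}^{ij}=x_{ii}+y_{jj}$ for suitable numbers $x_{ii},y_{jj}$.

Thus $G(A)-XA-AY$ is supported on the corners, which is (1). The terms $XA+AY$ contribute nothing to $N$, so
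$$\varepsilon_2N_{11}=\frac{f(uv^T)}{u_1v_1},\qquad \varepsilon_2N_{m-1,n-1}=\frac{g(uv^T)}{u_mv_n}.$$
The assertions about $f$ and $g$ follow from Step 2 by letting $uv^T$ approach each $E_{kl}$. ∎

### Proof of Theorem 4

We may assume that $\varepsilon$ is normalized. For exceptional $\varepsilon$ we use the following *corner move*: adding $\varepsilon_2t$, with $t\ge0$, to a corner entry keeps a matrix in $K_\varepsilon$, provided that entry stays nonnegative. Indeed, an affected minor of order $r\ge2$ changes by $\varepsilon_2t$ times a minor of order $r-1$, and $\varepsilon_2\varepsilon_{r-1}=\varepsilon_r$.

**(i)** If $\varepsilon$ is exceptional, multiplying $a_{11}$ by $1+\varepsilon_2t$ is a preserver for $0<t<1$. It sends $J$ to a matrix of rank 2, so it is not standard.

Now suppose $\varepsilon$ is not exceptional, so that $d\ge4$. Let $\mathfrak s$ be the space of maps $A\mapsto XA+AY$, and let $\mathfrak m$ be a linear complement of it among all operators. The map
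$$(P,Q,G)\longmapsto\big(A\mapsto P(A+G(A))Q\big),\qquad G\in\mathfrak m,$$
is a submersion at $(I,I,0)$. It therefore has a continuous local right inverse sending the identity to $(I,I,0)$.

Suppose preservers with nonzero $\mathfrak m$-component accumulate at the identity. They can be written as in Lemma 9 with $G_\nu\in\mathfrak m$ of norm 1. Along a subsequence, $G_\nu$ converges to a nonzero $G\in\mathfrak m$. But Lemma 9 gives $G\in\mathfrak s$, a contradiction.

So every preserver near the identity is $PAQ$ with $P,Q$ near $I$. Their compounds have positive diagonal entries, so (T) shows that those of order at most $d$ are nonnegative.

**(ii), necessity.** Write $e^{\delta G}=\mathrm{id}+\delta G_\delta$, where $G_\delta\to G$. Lemma 9 gives (1) and the conditions on $f,g$. Differentiating $e^{tG}(E_{kl})\ge0$ at $t=0$ gives $G(E_{kl})_{ij}\ge0$ for $(i,j)\ne(k,l)$. Applied at non-corner positions, this shows that $X$ and $Y$ have nonnegative off-diagonal entries.

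Let $k\ge i+2$. Let $A$ vanish outside rows $i+1,k$ and columns $n-1,n$, and there equal the permutation matrix of determinant $\varepsilon_2$. Then $A\in K_\varepsilon$. The minor of $e^{tG}(A)$ on rows $i,i+1$ and columns $n-1,n$ is $-t\varepsilon_2x_{ik}+O(t^2)$. Hence $x_{ik}=0$.

Transposition and simultaneous reversal of rows and columns preserve sign patterns and the form (1). Applying them shows that $X$ and $Y$ are tridiagonal.

**(ii), sufficiency.** Let $\mathcal W$ be the set of $G$ such that $e^{tG}$ preserves $K_\varepsilon$ for all $t\ge0$. Since $K_\varepsilon$ is closed, the Lie product formula shows that $\mathcal W$ is a convex cone. It contains $G$ whenever $\mathrm{id}+tG$ is a preserver for all small $t>0$.

If $X$ is diagonal or equals $E_{i,i\pm1}$, then $I+tX$ is $TN$ for small $t>0$. So $\mathcal W$ contains $A\mapsto XA+AY$ for all Jacobi $X,Y$. This settles the non-exceptional case. If $K_\varepsilon=TN$, the corner move also puts $f(A)E_{11}$ and $g(A)E_{mn}$ in $\mathcal W$.

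Finally let $\varepsilon=(1,-1,1,\dots)$. The last condition in the theorem forces
$$f(A)=\alpha a_{11}+\beta a_{21}+\beta'a_{12},\qquad\alpha\ge0,\quad0\le\beta\le x_{12},\quad0\le\beta'\le y_{21},$$
and similarly for $g$. Thus $G$ is a nonnegative combination of a map $X'A+AY'$ with $X',Y'$ Jacobi, the three maps
$$-a_{11}E_{11},\qquad E_{12}A-a_{21}E_{11},\qquad AE_{21}-a_{12}E_{11},$$
and their analogues at $(m,n)$. For each of these six maps $G'$ and $0<t<1$, $\mathrm{id}+tG'$ is multiplication by a $TN$ matrix followed by a corner move. So $G\in\mathcal W$. ∎

## 5. Proof of Theorem 5

Write $\sigma(A)$ for the sum of the entries of $A$, and put $\Sigma=\{A\ge0:\sigma(A)=1\}$.

**(i)** Let $\varphi(A)$ be one minor of order $r$ of $L(A)$. By Lemma 6 it has constant sign on each $K^\circ_\varepsilon$. For $U\in M_{m,d}$ and $V\in M_{d,n}$ expand
$$\varphi\big(U\operatorname{diag}(t_1,\dots,t_d)V\big)=\sum_{|\mu|=r}\varphi_\mu(U,V)\,t^\mu .$$
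The set of $\mu$ with $\varphi_\mu\not\equiv0$ is nonempty. It is invariant under permutations, as one sees by permuting the columns of $U$ and the rows of $V$. So its lexicographically largest element $\mu$ is weakly decreasing. Fix $TP$ matrices $U,V$ with $\varphi_\mu(U,V)\ne0$, and let $c$ be the sign of this number.

Given $\varepsilon$, put $t_j=\eta_j\tau^{w_j}$ with $w_j=(r+1)^{d-j}$. For large $\tau$, the product $t_1\cdots t_k$ dominates every other product of $k$ distinct $t_j$. So $U\operatorname{diag}(t)V\in K^\circ_\varepsilon$ by Cauchy–Binet. Also $t^\mu$ dominates the expansion above. Hence the sign of $\varphi$ on $K^\circ_\varepsilon$ is
$$c\prod_j\eta_j^{\mu_j}=c\prod_i\varepsilon_{\lambda_i},$$
where $\lambda$ is the partition conjugate to $\mu$. If $\lambda=(r)$ with $r\ge2$, apply Lemma 8 to two patterns that differ only in place $r$.

**(ii)** Take $TP$ matrices $P\in M_{m,m+1}$ and $Q\in M_{n+1,n}$, and put
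$$L(A)=P\operatorname{diag}(\sigma(A),\delta A)\,Q .$$
Let $A\in K^\circ_\varepsilon\cap\Sigma$, so that $\varepsilon_1=1$. Each minor of order $r$ of $L(A)$ equals $\delta^{r-1}\alpha+\delta^r\beta$. Here $\alpha$ is a combination of all minors of order $r-1$ of $A$ with fixed positive coefficients, the minor of order 0 being 1. The term $\beta$ is a fixed combination of minors of order $r$. Laplace expansion gives $|\beta|\le C|\alpha|$ with $C$ independent of $A$.

So for every sufficiently small $\delta>0$, all these $L(A)$ are $SSR$ with pattern $(1,\varepsilon_1,\dots,\varepsilon_{d-1})$. By scaling and negation, $L$ preserves $SSR$ and attains every pattern with second entry 1.

The matrix $L(J)$ has positive $2\times2$ minors, so $L$ is not standard. The coefficient of $\delta$ in $L$ is an invertible standard map, so $L$ is invertible for all but finitely many $\delta$.

**(iii)** We may assume $\varepsilon_1=1$. Fix $B\in K^\circ_\varepsilon$. Since $\Sigma$ is compact, every linear map near $A\mapsto\sigma(A)B$ sends $\Sigma$ into $K^\circ_\varepsilon$. Every such map preserves all four classes.

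**(iv)** Let a graph have $\nu$ vertices, adjacency matrix $\Gamma$ and independence number $\alpha$. Given $1\le k\le\nu$, deciding whether $\alpha\le k$ is coNP-complete. The Motzkin–Straus theorem [10] states that the minimum of $x^T(I+\Gamma)x$ over probability vectors is $1/\alpha$. As in standard hardness proofs for copositivity, put
$$S=(2k+1)(I+\Gamma)-2J.$$
The minimum of $x^TSx$ over probability vectors is $(2k+1-2\alpha)/\alpha$. It is at least $1/\nu$ if $\alpha\le k$, and at most $-1/\nu$ otherwise. Also $e_1^TSe_1\ge1$.

Let $n=\nu+2$. For $A\in M_{n,n}$, let $x=x(A)\in\mathbb R^\nu$ list the row sums of $A$, with the last three added together. Define the linear map
$$B(A)=\begin{pmatrix}\sigma(A)I_\nu&Sx&0\\-x^T&0&\sigma(A)\\0&-\sigma(A)&0\end{pmatrix}.$$
For $A\in\Sigma$, $x$ is a probability vector. Taking a Schur complement gives $\Delta_{n-1}(B(A))=x^TSx$, and $\Delta_r(B(A))=1$ for all other $r$.

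Put $L(A)=\Phi_s(B(A)+sA)$, with $U=V=(i^{j-1})$ and $0<s\le1$. The minors of $U$ are positive integers at most $n^{n^2}$. On $\Sigma$, the entries of $B(A)$ and $B(A)+sA$ are at most $2n$ in absolute value. Each Cauchy–Binet sum has at most $4^n$ terms. Therefore (2) becomes
$$s^{-r(r-1)}C_r(L(A))=\Delta_r(B(A))W_r+R_r(A)\qquad(A\in\Sigma),$$
where the entries of $W_r$ are at least 1 and those of $R_r(A)$ are at most $s\,n^{6n^2}$ in absolute value.

Choose $s$ among the numbers $n^{-7n^2}/i$, $1\le i\le n^2+1$, so that $-s$ is not an eigenvalue of the operator $B$. Then $L$ is invertible, rational and computable in polynomial time. Whenever $|\Delta_r(B(A))|\ge1/\nu$, all entries of $C_r(L(A))$ have the strict sign of $\Delta_r(B(A))$.

If $\alpha\le k$, then $L(\Sigma)\subseteq TP$. So $L$ preserves $SR$, $SSR$, $TN$ and $TP$.

If $\alpha>k$, let $x_t$, $0\le t\le1$, run along the segment from $e_1$ to a minimizer of $x^TSx$. Let $A_t$ have first column $(x_t^T,0,0)^T$ and all other columns zero. Then $A_t\in TN\cap\Sigma$. Every $L(A_t)$ has positive determinant, so $C_{n-1}(L(A_t))\ne0$. This compound is positive at $t=0$ and negative at $t=1$. At some $t$ its entries sum to zero, and there $L(A_t)\notin SR$.

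Since $SR$ is closed and $TP$ is dense in $TN$, some $TP$ matrix is also mapped outside $SR$. Thus $L$ preserves none of the four classes. ∎

## References

1. A. Berman, D. Hershkowitz, C. R. Johnson, Linear transformations that preserve certain positivity classes of matrices, *Linear Algebra Appl.* 68 (1985).
2. P. Botta, Linear maps preserving rank less than or equal to one, *Linear Multilinear Algebra* 20 (1987).
3. P. N. Choudhury, S. Yadav, Sign regularity preserving linear operators, arXiv:2408.02428.
4. P. N. Choudhury, S. Yadav, Linear preserver problems in matrix positivity theory, arXiv:2602.21030.
5. A. S. Crans, S. M. Fallat, C. R. Johnson, The Hadamard core of the totally nonnegative matrices, *Linear Algebra Appl.* 328 (2001), 203–222.
6. F. R. Gantmacher, M. G. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems*, revised edition, AMS Chelsea, 2002.
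7. R. Loewy, Linear mappings which are rank-$k$ nonincreasing, *Linear Multilinear Algebra* 34 (1993).
8. C. Loewner, On totally positive matrices, *Math. Z.* 63 (1955).
9. M. Marcus, B. N. Moyls, Transformations on tensor product spaces, *Pacific J. Math.* 9 (1959).
10. T. S. Motzkin, E. G. Straus, Maxima for graphs and a new proof of a theorem of Turán, *Canad. J. Math.* 17 (1965).
11. Y. Tian, J. Xu, Linear preservers of semipositivity and minimal semipositivity, arXiv:2610.27413.
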